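\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{proof}{\noindent{\sc Proof:} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\F}{{\bf F}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\LL}{{\cal L}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\begin{document}

\begin{center}
{\bf Constructing Dirichlet characters of a given order over $\F_q(t)$\\
whose $L$-functions vanish at the central point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.2in}

\noindent
Math Subject Classification number (primary): 11M38, (secondary): 11G20,
11T23, 11T24, 14H40

\vspace{.2in}

\noindent
{\bf Abstract}

Chowla's non-vanishing conjecture is known to fail for quadratic characters
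over $\F_q(t)$. For characters of higher order, the known constructions of
central zeros restrict the characteristic or enlarge the field of constants.
We remove both restrictions for every even order in odd characteristic. For
every odd $q$ and every even $n$, we construct primitive Dirichlet characters
of order $n$ whose $L$-functions vanish at $s=1/2$ to arbitrarily high order.
The order of vanishing is, up to a constant, the largest that the conductor
allows. We also show that, over every finite field of characteristic
$p\equiv 1\pmod 3$, there are $\gg X^{1/2}/(\log X)^2$ cubic characters of
conductor at most $X$ with a central zero.

\section{Introduction}
\label{intro}

Chowla conjectured that the $L$-function of a quadratic Dirichlet character
does not vanish at $s=1/2$ (\cite{Ch}), and the same is expected for
characters of every order. Li showed that the analogue over $\F_q(t)$ is false
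for quadratic characters (\cite{Li}). This raises the following question. For
which $q$ and $n$ is there a Dirichlet character of order $n$ over $\F_q(t)$
with a central zero? Donepudi and Li took up this question in \cite{DL}, and
obtained examples from supersingular cyclic covers of the line. Their cubic
examples require $p\equiv 2\pmod 3$ and $q$ a fourth power, where $p$ is the
characteristic. The difficult case is $p\equiv 1\pmod n$. There the Fermat
curve of degree $n$ is ordinary, so the usual supply of supersingular covers is
missing. In this paper we answer the question for all even $n$ and odd $q$, and
for $n=3$ in the difficult case.

Let $\chi$ be a non-trivial primitive Dirichlet character of $\F_q[t]$. Its
conductor is a monic polynomial $M$, and we say that the conductor is at most
$X$ if $q^{\deg M}\leq X$. We write
\[
\LL(T,\chi)=\sum_{f\ {\rm monic}}\chi(f)T^{\deg f},\qquad
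L(s,\chi)=\LL(q^{-s},\chi).
\]
Then $\LL(T,\chi)$ is a polynomial $\prod(1-\alpha_jT)$ of degree less than
$\deg M$. We call the $\alpha_j$ its inverse roots. So $L(1/2,\chi)=0$ exactly
when $\sqrt q$ is an inverse root. The order of a character always means its
exact order.

In Section~\ref{con} we give a construction of central zeros that needs no
supersingular curve. It starts from a character satisfying two assumptions and
pulls it back by $u=t^{q^k}-t$.

In Section~\ref{even} we satisfy the assumptions for every odd $q$ and every
even $n$. We obtain characters of order $n$, with conductors of degree
$N\rightarrow\infty$, for which
\[
\ord_{s=1/2}L(s,\chi)\gg_{q,n}\frac{N}{\log N}
\]
(Theorem~\ref{eventhm}). No sequence of characters can do better, apart from
the constant (Proposition~\ref{upper}). We work out a quartic example over
$\F_5$.

In Section~\ref{cubic} we treat cubic characters in characteristic
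$p\equiv 1\pmod 3$. From a supersingular elliptic curve with an endomorphism
$\sqrt{-3p}$ we obtain a cubic character over the prime field with
$\LL(T,\chi)=1-pT^2$. It follows that, for every power $q$ of $p$, there are
$\gg_q X^{1/2}/(\log X)^2$ cubic characters of conductor at most $X$ with a
central zero (Theorem~\ref{cubicthm}). Our methods do not settle the case of odd
$n\geq 5$ with $p\equiv 1\pmod n$.

In Section~\ref{lit} we review earlier work and the sources of the techniques.

\section{The construction}
\label{con}

In this section $q$ is a power of an odd prime $p$. For a power $Q$ of $p$, let
$\eta_Q$ be the quadratic character of $\F_Q$ and let
$\psi_Q(x)=\exp(2\pi i\Tr_{\F_Q/\F_p}(x)/p)$. For a monic polynomial $f$, let
$\sigma(f)$ be the sum of its roots, counted with multiplicity, and let
\[
f^{\ast}(u)=(-1)^{\deg f}f(-u).
\]
Then $f^{\ast}$ is monic, $\sigma(f^{\ast})=-\sigma(f)$ and
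$\sigma(fg)=\sigma(f)+\sigma(g)$.

We fix a primitive Dirichlet character $\chi$ of $\F_q[u]$ of order $n$, with
conductor $M$ of degree $m$. We make two assumptions.

\vspace{2mm}
\noindent
{\bf Assumption I}: We have $\chi(f(-u))=\overline{\chi(f(u))}$ for all $f$, and
$m$ is odd.

\vspace{2mm}
\noindent
{\bf Assumption II}: The restriction of $\chi$ to $\F_q^{\ast}$ is $\eta_q$.

\vspace{2mm}
\noindent
Assumption I gives $M^{\ast}=M$, and hence $\sigma(M)=0$.

We will change both the field of constants and the variable. The following
lemma covers both changes.

\begin{lemma}
\label{norm}
Let $B$ be a Dedekind domain which is finite and \'etale over $\F_q[u]$, with
norm map ${\rm N}$. Then $\chi\circ{\rm N}$ is a primitive character of
$(B/MB)^{\ast}$ of order $n$.
\end{lemma}

\begin{proof}
In an unramified extension of local fields, the norm maps the unit group onto
the unit group, and each higher unit group $U^{i}$ onto $U^{i}$ (see
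\cite[chap.\ V, \S 2]{Se}). So the exponent of the conductor at a prime of $B$
equals the exponent at the prime below it. In addition, the norm from
$(B/MB)^{\ast}$ to $(\F_q[u]/M)^{\ast}$ is surjective, so the order is
unchanged.
\end{proof}

\subsection{Additive twists}
\label{twists}

\noindent
{\bf Step 1.} Extend the constants and twist by an additive character.

\vspace{2mm}
Let $Q$ be a power of $q$. Let $\chi_Q$ be the composition of $\chi$ with the
norm from $\F_Q[u]$ to $\F_q[u]$. By Lemma~\ref{norm}, it is primitive with
conductor $M$. It satisfies Assumption I, and its restriction to $\F_Q^{\ast}$
is $\eta_Q$. For $a\in\F_Q$ we define
\[
\LL_{Q,a}(T)=\sum_{f\in\F_Q[u]\ {\rm monic}}
\chi_Q(f)\,\psi_Q(a\sigma(f))\,T^{\deg f}=\sum_{j\geq 0}c_j(a)T^j .
\]
This is the $L$-function of a character of $\F_Q(u)$ of finite order which is
ramified at the primes dividing $M$, with the Euler factor at infinity omitted
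(see \cite{Ha}). By Weil's theorem it is a polynomial, and each inverse root has
absolute value $\sqrt Q$ or $1$ (see \cite{We} and \cite[chap.\ 9]{Ro}).

\begin{lemma}
\label{top}
There is a complex number $\tau$ with $|\tau|=Q^{m/2}$ such that, for every
$a\in\F_Q^{\ast}$, the polynomial $\LL_{Q,a}$ has degree $m$ and
$c_m(a)=\eta_Q(-a)\tau$. All of its inverse roots have absolute value $\sqrt Q$.
\end{lemma}

\begin{proof}
A monic polynomial of degree $j\geq m$ can be written uniquely as $f=Mh+r$, with
$h$ monic of degree $j-m$ and $\deg r<m$. We have $\chi_Q(f)=\chi_Q(r)$.

Let $j>m$. Then $r$ does not affect the coefficient of $u^{j-1}$, so
$\sigma(f)=\sigma(M)+\sigma(h)=\sigma(h)$. The sum of $\psi_Q(a\sigma(h))$ over
all $h$ is $0$. Thus $c_j(a)=0$.

Let $j=m$. Then $f=M+r$ and $\sigma(f)=-r_{m-1}$, where $r_{m-1}$ is the
coefficient of $u^{m-1}$ in $r$. Replacing $r$ by $-r/a$ gives
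\[
c_m(a)=\sum_{\deg r<m}\chi_Q(r)\psi_Q(-ar_{m-1})=\eta_Q(-a)\tau,
\qquad
\tau=\sum_{\deg r<m}\chi_Q(r)\psi_Q(r_{m-1}).
\]
Every non-zero ideal of $\F_Q[u]/M$ contains a polynomial of degree $m-1$. So
the additive character $r\mapsto\psi_Q(r_{m-1})$ is non-trivial on every
non-zero ideal. Since $\chi_Q$ is primitive, the Gauss sum $\tau$ has absolute
value $Q^{m/2}$.

Finally, the $m$ inverse roots have absolute value at most $\sqrt Q$, and their
product has absolute value $Q^{m/2}$. This gives the last statement.
\end{proof}

\begin{prop}
\label{half}
Let $Q\equiv 1\pmod 4$. Then $\sqrt Q$ is an inverse root of $\LL_{Q,a}$ either
for every square $a\in\F_Q^{\ast}$ or for every non-square $a\in\F_Q^{\ast}$.
\end{prop}

\begin{proof}
Since $\chi_Q(-1)=\eta_Q(-1)=1$, Assumption I gives
$\chi_Q(f^{\ast})=\overline{\chi_Q(f)}$. We also have
$\psi_Q(a\sigma(f^{\ast}))=\overline{\psi_Q(a\sigma(f))}$. The map
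$f\mapsto f^{\ast}$ permutes the monic polynomials of each degree. Hence every
$c_j(a)$ is real. In particular $\tau$ is real and non-zero, and
$c_m(a)=\eta_Q(a)\tau$ is negative on exactly one of the two square classes.

Let $a$ be in that class. Let $e_{+}$ and $e_{-}$ be the multiplicities of
$\sqrt Q$ and $-\sqrt Q$ as inverse roots. By Lemma~\ref{top}, the other inverse
roots are not real, so they occur in complex conjugate pairs. Therefore
$e_{+}+e_{-}\equiv m\equiv 1\pmod 2$, and the product of all of the inverse
roots has sign $(-1)^{e_{-}}$. That product is $(-1)^mc_m(a)$, which is
positive. So $e_{-}$ is even and $e_{+}$ is odd.
\end{proof}

\subsection{Returning to the original order and constants}
\label{pull}

The characters in Proposition~\ref{half} are defined over $\F_Q$, have order
divisible by $p$, and are wildly ramified at infinity. We now collect their
$L$-functions into the $L$-function of one Dirichlet character of order $n$ over
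$\F_q$. This is possible because the cover of the $u$-line that trivializes the
additive twists has genus $0$.

\vspace{2mm}
\noindent
{\bf Step 2.} Pull $\chi$ back by an additive polynomial.

\vspace{2mm}
Let $Q=q^k$ and $\phi(t)=t^Q-t$. We regard $\F_q[t]$ as an extension of
$\F_q[u]$ by setting $u=\phi(t)$. It is finite and \'etale since
$\phi'(t)=-1$. Let ${\rm N}_{\phi}$ be its norm map.

\vspace{2mm}
\noindent
{\bf Definition:} Let $\chi^{(k)}=\chi\circ{\rm N}_{\phi}$.

\vspace{2mm}
\noindent
By Lemma~\ref{norm}, $\chi^{(k)}$ is a primitive Dirichlet character of
$\F_q[t]$ of order $n$. Its conductor is $M(t^Q-t)$, which has degree $mQ$.
Since $Q$ is odd, for monic $f=\prod(t-y_i)$ we have
\begin{equation}
\label{normeq}
{\rm N}_{\phi}(f)=\prod_i(-1)^Q(\phi(y_i)-u)=\prod_i(u-\phi(y_i)).
\end{equation}

\vspace{2mm}
\noindent
{\bf Step 3.} Factor the $L$-function of $\chi^{(k)}$.

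\begin{prop}
\label{factor}
For $a\in\F_Q$ let $d(a)=[\F_q(a):\F_q]$. Then
\[
\LL(T,\chi^{(k)})=\prod_a\LL_{q^{d(a)},a}(T^{d(a)}),
\]
where $a$ runs over representatives of the orbits of ${\rm Gal}(\F_Q/\F_q)$ on
$\F_Q$.
\end{prop}

\begin{proof}
For $x\in\F_{q^r}$, let $P_{r,x}$ be the monic polynomial over $\F_q$ with roots
$x,x^q,\ldots,x^{q^{r-1}}$. The Euler product and (\ref{normeq}) give
\begin{equation}
\label{logeq}
\log\LL(T,\chi^{(k)})=\sum_{r\geq 1}\frac{T^r}{r}\sum_{y\in\F_{q^r}}
\chi^{(k)}(P_{r,y})
=\sum_{r\geq 1}\frac{T^r}{r}\sum_{y\in\F_{q^r}}\chi(P_{r,\phi(y)}).
\end{equation}
The kernel of $\phi$ on $\F_{q^r}$ is $W=\F_Q\cap\F_{q^r}$. For $a\in W$ we have
$a\phi(y)=\phi(ay)$, and this has trace $0$. By comparing dimensions, we see
that the image of $\phi$ is the orthogonal complement of $W$ for the trace
pairing. So the number of $y\in\F_{q^r}$ with $\phi(y)=x$ is
$\sum_{a\in W}\psi_{q^r}(ax)$. Thus (\ref{logeq}) equals
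\[
\sum_{a\in\F_Q}\ \sum_{d(a)|r}\frac{T^r}{r}S_r(a),
\qquad
S_r(a)=\sum_{x\in\F_{q^r}}\chi(P_{r,x})\psi_{q^r}(ax).
\]

Fix $a$ and let $d=d(a)$. The Euler product over $\F_{q^d}$ and the transitivity
of norms and traces give
\[
\log\LL_{q^d,a}(T^d)=\sum_{l\geq 1}\frac{T^{dl}}{l}S_{dl}(a)
=d\sum_{d|r}\frac{T^r}{r}S_r(a).
\]
The substitution $x\mapsto x^q$ shows that $S_r(a^q)=S_r(a)$. So the $d$
conjugates of $a$ together contribute $\log\LL_{q^d,a}(T^d)$ to (\ref{logeq}).
\end{proof}

\begin{thm}
\label{general}
Let $\chi$ satisfy Assumptions I and II, and let $Q=q^k\equiv 1\pmod 4$. Then
\[
\ord_{s=1/2}L(s,\chi^{(k)})\geq\frac{Q-1-4\sqrt Q}{2k}.
\]
In addition, $L(1/2,\chi^{(2)})=0$.
\end{thm}

\begin{proof}
By Proposition~\ref{half}, there are at least $(Q-1)/2$ elements
$a\in\F_Q^{\ast}$ for which $1-\sqrt Q\,T$ divides $\LL_{Q,a}(T)$. At most
$\sum_{1\leq j\leq k/2}q^j<2\sqrt Q$ elements of $\F_Q$ have $d(a)<k$. So those
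$a$ with $d(a)=k$ meet at least $(Q-1-4\sqrt Q)/(2k)$ orbits. For each of these
orbits, the factor in Proposition~\ref{factor} is divisible by
$1-q^{k/2}T^k$, which vanishes at $T=q^{-1/2}$. All of the other factors are
polynomials. This proves the inequality.

For $k=2$ we have $q^2\equiv 1\pmod 4$ and $(q^2-1)/2>q-1$. So at least one of
the elements $a$ lies outside $\F_q$, and the same argument gives a zero.
\end{proof}

\section{Characters of even order}
\label{even}

Let $q$ be odd and let $n$ be even. We allow $p$ to divide $n$. We need
characters of order $n$ that satisfy the two assumptions.

\vspace{2mm}
\noindent
{\bf Definition:} A primitive character of $\F_q[u]$ is asymmetric if its
conductor $M_1$ is prime to $M_1^{\ast}$.

\begin{lemma}
\label{exist}
There is an asymmetric character of order $n$.
\end{lemma}

\begin{proof}
Write $n=p^bn'$ with $p\nmid n'$, and choose $d\geq 1$ with $n'\,|\,q^d-1$. Let
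$P$ be the minimal polynomial of a generator of a normal basis of $\F_{q^d}$
over $\F_q$. It has degree $d$, and $\sigma(P)\neq 0$. So $P^{\ast}\neq P$. The
group $(\F_q[u]/P^{p^b})^{\ast}$ has an element of order $n'$, and the element
$1+P$ has order $p^b$. Thus it has a character of order $n$. The conductor of
that character is a power of $P$.
\end{proof}

\begin{lemma}
\label{double}
Let $\chi_1$ be an asymmetric character of order $n$ with conductor $M_1$. Then
\[
\chi(f)=\eta_q(f(0))\,\chi_1(f(u))\,\overline{\chi_1(f(-u))}
\]
is a primitive character of order $n$ with conductor $uM_1M_1^{\ast}$. It
satisfies Assumptions I and II.
\end{lemma}

\begin{proof}
Since $u^{\ast}=u$, the polynomials $u$, $M_1$ and $M_1^{\ast}$ are pairwise
coprime. The three factors of $\chi$ are primitive with these conductors, and
they have orders $2$, $n$ and $n$. So $\chi$ is primitive and has order
${\rm lcm}(2,n)=n$. Its conductor has degree $2\deg M_1+1$, which is odd.
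Replacing $f(u)$ by $f(-u)$ fixes the first factor and conjugates the product of
the other two. For constant $f$, that product is $1$.
\end{proof}

\begin{thm}
\label{eventhm}
Let $q$ be an odd prime power and let $n\geq 2$ be even.
\begin{enumerate}
\item[(a)] There is an integer $m=m(q,n)$ such that, for every even $k\geq 2$,
some primitive Dirichlet character $\xi$ of $\F_q[t]$ of order $n$ has conductor
of degree $N=mq^k$ and
\[
\ord_{s=1/2}L(s,\xi)\geq\frac{q^k-1-4q^{k/2}}{2k}
=\left(\frac{1}{2m}+o(1)\right)\frac{N}{\log_qN}.
\]
If $n$ divides $q-1$, then we can take $m=3$.
\item[(b)] For large $X$, the number of primitive Dirichlet characters $\xi$ of
$\F_q[t]$ of order $n$, with conductor at most $X$ and $L(1/2,\xi)=0$, is
$\gg_{q,n}X^{1/(2q^2)}/\log X$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\chi_1$ be given by Lemma~\ref{exist}, and let $M_1$ be its conductor. Let
$\chi$ be given by Lemma~\ref{double}, and let $m=2\deg M_1+1$. For even $k$ we
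have $q^k\equiv 1\pmod 4$. So part (a) follows from Theorem~\ref{general}, with
$\xi=\chi^{(k)}$. If $n$ divides $q-1$, then we can take $M_1=u-1$.

For part (b), let $P$ be a monic irreducible polynomial of degree $d>\deg M_1$
with $P\neq P^{\ast}$. At most $q^{d/2}$ monic polynomials of degree $d$ satisfy
$f=f^{\ast}$. So there are $\gg q^d/d$ choices of $P$ when $d$ is large.
Multiply $\chi_1$ by the quadratic character modulo $P$. The product is
asymmetric, and it has order $n$ since $n$ is even. Apply Lemma~\ref{double} to
it, and then Theorem~\ref{general} with $k=2$. We get a primitive character of
order $n$ with a central zero, whose conductor has degree $(2d+m)q^2$. That
conductor determines the pair $\{P,P^{\ast}\}$. Now take the largest $d$ with
$(2d+m)q^2\leq\log_qX$.
\end{proof}

The order of magnitude in part (a) cannot be improved. This follows from the
usual argument with the explicit formula, as in \cite{Br}. We include it for
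completeness.

\begin{prop}
\label{upper}
Let $q$ be odd and let $\xi$ be a primitive character of $\F_q[t]$ whose
conductor has degree $N\geq q$. Then
$\ord_{s=1/2}L(s,\xi)\leq 7N/\lfloor 2\log_qN\rfloor$.
\end{prop}

\begin{proof}
There are fewer than $N$ inverse roots. At most one of them equals $1$, and the
others have the form $\sqrt q\,e^{i\theta_j}$. The sum of their $r$th powers is
$-\sum_{x\in\F_{q^r}}\xi(P_{r,x})$. So $|\sum_je^{ir\theta_j}|\leq 2q^{r/2}$ for
$r\geq 1$. Let $K=\lfloor 2\log_qN\rfloor$. The Fej\'er kernel
$\sum_{|r|<K}(1-|r|/K)e^{ir\theta}$ is non-negative and has the value $K$ at
$\theta=0$. Summing it over the $\theta_j$ gives
\[
K\cdot\ord_{s=1/2}L(s,\xi)\leq N+4\sum_{r=1}^{K-1}q^{r/2}\leq N+6q^{K/2}\leq 7N .
\]
\end{proof}

\subsection{An example of order 4 over $\F_5$}

Let $\kappa$ be the character of $\F_5^{\ast}$ with $\kappa(2)=i$. Let
$\chi_1(f)=\kappa(f(1))$. Then
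\[
\chi(f)=\eta_5(f(0))\,\kappa(f(1))\,\overline{\kappa(f(-1))},\qquad M=u^3-u .
\]
Since $5\equiv 1\pmod 4$, we can take $k=1$. For $\deg r\leq 2$, the coefficient
of $u^2$ in $r$ is $-r(0)+r(1)/2+r(-1)/2$. So the number $\tau$ in
Lemma~\ref{top} is a product of three classical Gauss sums, and
$\tau=\sqrt5\cdot 5\kappa(-1)=-5\sqrt5$. By the proof of
Proposition~\ref{half}, $\sqrt5$ is an inverse root of both $\LL_{5,1}$ and
$\LL_{5,4}$. Thus $\chi^{(1)}$ is a quartic character, with conductor of degree
$15$, whose $L$-function has at least a double zero at $s=1/2$. It is a
character of the cover of the $t$-line given by
\[
y^4=(t^5-t)^2\,\frac{t^5-t-1}{t^5-t+1}.
\]

\section{Cubic characters from a supersingular elliptic curve}
\label{cubic}

A character of odd order cannot satisfy Assumption II, so we need a different
idea. In this section $p\equiv 1\pmod 3$ and $q$ is a power of $p$. Let
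$\omega$ be a primitive complex cube root of unity and let $\kappa$ be a cubic
character of $\F_q^{\ast}$, extended by $\kappa(0)=0$.

Let $R\in\F_q(t)$ be a quotient of monic polynomials which is not a cube. Let
$R_0$ be the monic cube-free polynomial for which $R/R_0$ is a cube. We define
\[
\chi_R(f)=\kappa\Bigl(\prod_{R_0(\rho)=0}f(\rho)\Bigr),
\]
where the roots $\rho$ are counted with multiplicity. This is a primitive cubic
character. Its conductor is the product of the distinct monic irreducible
factors of $R_0$. Let $Y_R$ be the smooth projective curve with affine equation
$x^3=R(t)$.

\begin{lemma}
\label{zeta}
The numerator of the zeta function of $Y_R$ is
\[
\LL(T,\chi_R)\,\LL(T,\overline{\chi}_R)\,(1-T)^{-2\epsilon},
\]
where $\epsilon=1$ if $3$ divides $\deg R_0$, and $\epsilon=0$ otherwise. In
particular, $L(1/2,\chi_R)=0$ if and only if $\sqrt q$ is an eigenvalue of
Frobenius of $Y_R$.
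\end{lemma}

\begin{proof}
Since $\kappa(-1)=1$, for $b\in\F_{q^r}$ we have
$\chi_R(P_{r,b})=\kappa({\rm N}_{\F_{q^r}/\F_q}R_0(b))$. So the number of points
of $Y_R(\F_{q^r})$ over $t=b$ is
$1+\chi_R(P_{r,b})+\overline{\chi}_R(P_{r,b})$. Since $R_0$ is monic, the number
over $t=\infty$ is $1+2\epsilon$. The formula follows from the Euler products.
The values of the two $L$-functions at the real number $T=q^{-1/2}$ are complex
conjugates, so they vanish together.
\end{proof}

For $\lambda\in\overline{\F}_p$ with $\lambda\neq 0,1$, let $E_{\lambda}$ be the
elliptic curve
\[
y^2=x^3+\tfrac14(3x+\lambda)^2 .
\]
Let $C_{\lambda}$ be its subgroup of order $3$ generated by $(0,\lambda/2)$.

Let $E$ be an elliptic curve over $\overline{\F}_p$ with $j(E)\neq 0$, and let
$C$ be a subgroup of order $3$. Then $(E,C)\cong(E_{\lambda},C_{\lambda})$ for
exactly one $\lambda$. To see this, move the non-zero points of $C$ to $x=0$.
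They are flexes, so the equation becomes $y^2=x^3+(\alpha x+\beta)^2$. Here
$\alpha\neq 0$, since $j(E)\neq 0$. The only remaining freedom in $x$ is a
scaling, and there is just one scaling that makes $\alpha^2=9/4$.

By the standard formula for a $3$-isogeny (see \cite[\S 8.4]{Co}), the curve
$E_{\lambda}/C_{\lambda}$ has equation $y^2=x^3-\frac{27}{4}(x+\lambda-1)^2$, and
the non-zero points in the image of $E_{\lambda}[3]$ have $x=0$. Replacing $x$ by
$-3x$ and scaling $y$ gives
\begin{equation}
\label{fricke}
(E_{\lambda}/C_{\lambda},\,E_{\lambda}[3]/C_{\lambda})\cong
(E_{1-\lambda},\,C_{1-\lambda}).
\end{equation}

\begin{lemma}
\label{deuring}
There is a $\lambda\in\overline{\F}_p$ with $\lambda^p=1-\lambda$ for which
$E_{\lambda}$ and $E_{1-\lambda}$ are supersingular.
\end{lemma}

\begin{proof}
The field $\Q(\sqrt{-3p})$ is imaginary and ramified at $p$. So it embeds in the
quaternion algebra over $\Q$ that is ramified exactly at $p$ and $\infty$. The
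image of $\sqrt{-3p}$ lies in some maximal order. By a theorem of Deuring, every
maximal order of this algebra is the endomorphism ring of a supersingular
elliptic curve over $\overline{\F}_p$ (see \cite{De} or \cite[chap.\ 42]{Vo}).
Thus there is a supersingular curve $E$ with an endomorphism $\theta$ satisfying
$\theta^2=-3p$. Since $p\equiv 1\pmod 3$, the curve with $j=0$ is ordinary. So
$j(E)\neq 0$.

The degree of $\theta$ is $3p$. So on $E[3]$ the map $\theta$ is non-zero and has
square $0$. Its kernel and image on $E[3]$ are therefore the same subgroup $C$
of order $3$. Let $(E,C)\cong(E_{\lambda},C_{\lambda})$. The map $\theta$ factors
through an isogeny $E/C\rightarrow E$ of degree $p$, which takes $E[3]/C$ to $C$.
An isogeny of degree $p$ between supersingular curves is the $p$-power Frobenius
map followed by an isomorphism. By (\ref{fricke}) and the uniqueness of
$\lambda$, we get $(1-\lambda)^p=\lambda$. This is the required equation. The
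curve $E_{1-\lambda}$ is isogenous to $E$, so it is supersingular too.
\end{proof}

\begin{prop}
\label{seed}
For every prime $p\equiv 1\pmod 3$, there is a monic irreducible quadratic
polynomial $P\in\F_p[t]$ for which $\LL(T,\chi_{P/t})=1-pT^2$.
\end{prop}

\begin{proof}
Let $\lambda$ be as in Lemma~\ref{deuring} and let $a=2-4\lambda$. Then
$a^p=-a$ and $a\neq\pm2$. Choose $\delta\in\F_{p^2}^{\ast}$ with
$\delta^p=-\delta$. Let
\[
A=a\delta/2,\qquad B=(A^2-\delta^2)/4,\qquad P=t^2-At+B .
\]
Both $A$ and $B$ are in $\F_p$. The discriminant of $P$ is $\delta^2$, which is
not a square in $\F_p$. So $P$ is irreducible. Let $Y=Y_{P/t}$ and
$\chi=\chi_{P/t}$.

We first show that $Y$ is supersingular. Its equation is
$t^2-(x^3+A)t+B=0$. The discriminant with respect to $t$ is
$x^6+a\delta x^3+\delta^2$. So over $\overline{\F}_p$, the curve $Y$ is
isomorphic to the curve of genus $2$ given by
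\[
y^2=z^6+az^3+1 .
\]
Let $w=z+1/z$ and $v_{\pm}=y(z\pm1)/z^2$. Then
\[
v_{\pm}^2=(w\pm2)(w^3-3w+a),\qquad
\frac{dw}{v_{\pm}}=\frac{(z\mp1)\,dz}{y}.
\]
The two differentials are independent. So the Jacobian of $Y$ is geometrically
isogenous to the product of these two curves of genus $1$. Substituting
$w+2=-\lambda/x_1$ in the first gives
\[
v_{+}^2=\frac{4\lambda^2}{x_1^4}\Bigl(x_1^3+\tfrac14(3x_1+\lambda)^2\Bigr),
\]
so it is isomorphic to $E_{\lambda}$. Replacing $w$ by $-w$ turns the second
into the first, with $a$ replaced by $-a=2-4(1-\lambda)$. So the second is
isomorphic to $E_{1-\lambda}$. Thus $Y$ is supersingular.

The conductor of $\chi$ is $tP$, so $\LL(T,\chi)=1+c_1T+c_2T^2$ with
$c_1,c_2\in\Z[\omega]$. Here $R_0=t^2P$ has degree $4$, so $\epsilon=0$ in
Lemma~\ref{zeta}. By that lemma, there are two inverse roots, and each is
$\sqrt p$ times a root of unity. Hence $p$ divides $c_1^2$ in $\Z[\omega]$. As
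$p$ is unramified in $\Z[\omega]$, it divides $c_1$. But
$|c_1|\leq 2\sqrt p<p$, so $c_1=0$.

Similarly $c_2/p$ is a root of unity in $\Q(\omega)$. Every non-zero value of
$\chi$ is $1$ modulo $1-\omega$. There are $p^2-p-1$ monic quadratic polynomials
prime to $tP$. Thus
\[
c_2\equiv p^2-p-1\equiv-1\pmod{1-\omega}.
\]
Since $p\equiv1\pmod 3$, we get $c_2=-p\omega^j$ for some $j$.

It remains to remove $\omega^j$. Let $\gamma\in\F_p^{\ast}$, and replace
$\delta$ by $\gamma\delta$. This multiplies the roots of $P$ by $\gamma$. So it
replaces $\chi$ by the character $f(t)\mapsto\chi(f(\gamma t))$. Since
$\chi(\gamma)=\kappa(\gamma)^4=\kappa(\gamma)$, it replaces $\LL(T,\chi)$ by
$\LL(\kappa(\gamma)T,\chi)$. We choose $\gamma$ with
$\kappa(\gamma)^2\omega^j=1$.
\end{proof}

\begin{thm}
\label{cubicthm}
Let $q$ be any power of a prime $p\equiv1\pmod 3$. For large $X$, the number of
primitive cubic Dirichlet characters $\xi$ of $\F_q[t]$, with conductor at most
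$X$ and $L(1/2,\xi)=0$, is $\gg_q X^{1/2}/(\log X)^2$.
\end{thm}

\begin{proof}
Let $P=t^2-At+B$ be as in Proposition~\ref{seed}, and let $Y=Y_{P/t}$. Then
$\sqrt p$ is an eigenvalue of Frobenius of $Y$ over $\F_p$. So $\sqrt q$ is an
eigenvalue of Frobenius of $Y$ over $\F_q$.

Let $G$ and $H$ be monic irreducible polynomials in $\F_q[t]$ of degrees $d+1$
and $d$. Let
\[
R=\frac{P(G/H)}{G/H}=\frac{G^2-AGH+BH^2}{GH}.
\]
The numerator is monic, and it is prime to $GH$ since $B\neq0$. So $\chi_R$ is
defined. Its conductor is divisible by $GH$ and has degree at most $4d+3$. The
substitution $t\mapsto G/H$ gives a non-constant map $Y_R\rightarrow Y$ over
$\F_q$. So the Jacobian of $Y$ is an isogeny factor of the Jacobian of $Y_R$. By
Lemma~\ref{zeta} we have $L(1/2,\chi_R)=0$.

There are $\gg q^{2d}/d^2$ pairs $(G,H)$. A polynomial of degree at most $4d+3$
has at most $7$ monic irreducible factors of degree at least $d$. So each
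character arises from at most $49$ pairs. Now take the largest $d$ with
$q^{4d+3}\leq X$.
\end{proof}

\subsection{An example over $\F_7$}

Let $p=7$, $\kappa(3)=\omega$ and $P=t^2-3t-1$. As $b$ runs over
$\F_7^{\ast}$, the function $P(b)/b$ takes each of the values $2$, $4$ and $6$
twice. So $c_1=2(\omega^2+\omega+1)=0$.

To compute $c_2$, write a monic quadratic polynomial as $P+r_1t+r_0$. The value
of $\chi_{P/t}$ on it is
$\kappa(r_0^2+3r_0r_1-r_1^2)\,\overline{\kappa}(r_0-1)$. The terms with $r_0=0$
sum to $0$. In the others we put $r_1=br_0$, and get
\[
c_2=\sum_{b\in\F_7}\kappa(1+3b-b^2)\cdot
\sum_{r_0\in\F_7}\overline{\kappa}(r_0(r_0-1))=(1+3\omega)(2+3\omega)=-7 .
\]
Thus $\LL(T,\chi_{P/t})=1-7T^2$.

\section{Central zeros in the literature}
\label{lit}

In \cite{Li}, Li gave lower bounds for the number of quadratic characters over
$\F_q(t)$ with a central zero. Donepudi and Li extended the method to cyclic
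covers in \cite{DL}. They counted cubic characters with a central zero when $q$
is a fourth power and $p\equiv2\pmod 3$, and deduced results for some other
orders from known supersingular superelliptic curves. The passage from one curve
to many by a rational substitution, which we use in Theorem~\ref{cubicthm},
comes from these two papers; see also \cite{CDLL}. The new point in
Section~\ref{cubic} is the existence of a first curve over the prime field. For
a few small orders, including $3$, the special families studied in \cite{LMPT}
have supersingular members when $p\equiv1\pmod n$. These give central zeros
after an extension of the constants. Values of the parameter like the one in
Lemma~\ref{deuring}, and their connection with $\Q(\sqrt{-3p})$, occur in the
work of Brillhart and Morton on Hasse invariants (\cite{BM}).

Central zeros of Artin $L$-functions that are forced by a sign go back to
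Armitage (\cite{Ar}). Ulmer obtained zeros of high order by factoring the
$L$-function of a self-dual representation in a tower of rational function
fields, with one forced zero in each of many factors (\cite{Ul}). Pries and
Ulmer did this for Artin-Schreier towers (\cite{PU}), and Steps 2 and 3 follow
their strategy. A character of order greater than $2$ is not self-dual. In
Section~\ref{twists} the substitution $u\mapsto-u$ takes the place of
self-duality, since it conjugates the multiplicative and the additive character
at the same time. Symmetries of this kind appear in Katz's study of exponential
sums with orthogonal monodromy (\cite{Ka}).

In the other direction, David, Florea and Lal\'{\i}n proved non-vanishing at
$s=1/2$ for a positive proportion of the characters in families of fixed order
(\cite{DFL}). Koymans, Pagano and Shusterman proved it for $100\%$ of the
imaginary quadratic characters when $q\equiv1\pmod 8$ (\cite{KPS}).
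Theorems~\ref{eventhm} and \ref{cubicthm} show that, for the orders and fields
treated here, any such statement must allow at least a fixed power of $X$
exceptions.

\end{document}
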